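\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lettertheorem}{Theorem}
\newtheorem{lettercorollary}{Corollary}
\renewcommand{\thelettertheorem}{\Alph{lettertheorem}}
\renewcommand{\thelettercorollary}{\Alph{lettercorollary}}
\numberwithin{equation}{section}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Eis}{\mathrm{Eis}}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Euler products at the centre]{Euler products at the centre without the Ramanujan--Petersson conjecture}
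\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\pi$ be a unitary cuspidal automorphic representation of $\GL_n(\mathbb A_{\mathbb Q})$. Sheth deduced Kurokawa's conjecture on the partial Euler product of $L(s,\pi)$ at $s=\frac12$, off a set of finite logarithmic measure, from the Riemann Hypothesis and the Ramanujan--Petersson conjecture. We remove the second assumption. For $n\le7$ the Riemann Hypothesis for $L(s,\pi)$ alone suffices, and for every $n$ it suffices to assume it also for the twists of $L(s,\pi\times\pi^\vee)$. We obtain a much thinner exceptional set, find the exact rate of convergence on sets of density one, and prove a converse. We give applications to Chebyshev's bias.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Euler product of an automorphic $L$-function at the central point, far outside its region of absolute convergence. The subject began with Birch and Swinnerton-Dyer \cite{BSD65}, who first stated their conjecture as an asymptotic formula for such a product. Goldfeld \cite{Gol82} proved that their formula implies the Riemann Hypothesis for the $L$-function of the curve, and found a factor $\sqrt2$ in its constant. Conrad \cite{Con05} traced this factor to the squares of the primes.

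Throughout, $\pi$ is an irreducible unitary cuspidal automorphic representation of $\GL_n(\mathbb A_{\mathbb Q})$ whose $L$-function
$$
L(s,\pi)=\prod_p\prod_{j=1}^n(1-\alpha_{j,p}p^{-s})^{-1}
$$
is entire. Replacing each $\alpha_{j,p}$ by its square gives the second moment $L$-function $L_2(s,\pi)$. Put $m=\ord_{s=1/2}L(s,\pi)$ and $\nu(\pi)=-\ord_{s=1}L_2(s,\pi)$. With $\gamma$ denoting Euler's constant, let
$$
P(x,\pi)=\prod_{p\le x}\prod_{j=1}^n(1-\alpha_{j,p}p^{-1/2})^{-1},\qquad
C(\pi)=\frac{\sqrt2^{\,\nu(\pi)}}{e^{m\gamma}m!}\,L^{(m)}\!\left(\tfrac12,\pi\right).
$$
The following prediction is known as the Deep Riemann Hypothesis.

\begin{conjecture}[Kaneko--Koyama--Kurokawa \cite{KKK22}]\label{DRH}
As $x\to\infty$,
\begin{equation}\label{asymp}
(\log x)^mP(x,\pi)\sim C(\pi).
\end{equation}
\end{conjecture}

Write $\mu^\times(\mathcal S)=\int_{\mathcal S}dx/x$ for logarithmic measure. Sheth \cite[Theorem A]{She25} proved \eqref{asymp} off a set $\mathcal S$ with $\mu^\times(\mathcal S)<\infty$, assuming the Riemann Hypothesis for $L(s,\pi)$ and the Ramanujan--Petersson conjecture for $\pi$. For Dirichlet characters, again under the Riemann Hypothesis, Hayani \cite{Hay25} obtained the error term $O((\log\log x)^{3+\epsilon}/\log x)$ on a set of natural density one.

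The Ramanujan--Petersson conjecture is open already for Maass forms. It enters because $\log P(x,\pi)$ is a sum over the prime powers $p^k$ with $p\le x$, whereas the zeros of $L(s,\pi)$ govern the sum over $p^k\le x$. The known pointwise bounds for the $\alpha_{j,p}$ allow the difference to be as large as a power of $x$. Our main result shows that the Generalized Riemann Hypothesis is enough. We state it with an error term that records both the rate of convergence and the size of the exceptional set.

\begin{definition}
For a measurable, locally bounded function $f$ on $[2,\infty)$, we write $f(x)=O^*(1/\log x)$ if there are $c,C>0$ such that, for all $X\ge2$ and $V\ge0$,
$$
\mu^\times\{x\in[X,2X]:|f(x)|>V/\log x\}\le Ce^{-c\sqrt V}.
$$
\end{definition}

\begin{lettertheorem}[Theorem \ref{main}]\label{ThmA}
Assume the Riemann Hypothesis for $L(s,\pi)$. If $n\ge8$, assume also one of the following.
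\begin{enumerate}[\upshape(a)]
\item For some $\theta<\frac23$, none of the functions $L(s,(\pi\otimes\chi)\times\pi^\vee)$, with $\chi$ a primitive Dirichlet character, has a non-trivial zero in $\Re s>\theta$.
\item For some $\vartheta<\frac16$, we have $|\alpha_{j,p}|\le p^\vartheta$ for all $j$ and all large $p$.
\end{enumerate}
Then
$$
(\log x)^mP(x,\pi)=C(\pi)\,e^{E(x)},\qquad E(x)=O^*\!\left(\frac1{\log x}\right).
$$
\end{lettertheorem}

Condition (a) is a weak form of the Riemann Hypothesis for Rankin--Selberg $L$-functions. Condition (b) is included so that the theorem contains Sheth's for every $n$. Particular choices of $V$ give the following statements, which sharpen the earlier results even for $n=1$.

\begin{lettercorollary}\label{CorA}
Under the hypotheses of Theorem \ref{ThmA}:
\begin{enumerate}[\upshape(1)]
\item For every $0<\kappa<\frac12$, \eqref{asymp} holds off a set $\mathcal S$ with $\mu^\times(\mathcal S\cap[X,\infty))\ll\exp(-(\log X)^\kappa)$.
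\item For every $A>0$, \eqref{asymp} holds with error $O((\log\log x)^2/\log x)$ off a set $\mathcal S$ with $\mu^\times(\mathcal S\cap[X,\infty))\ll(\log X)^{-A}$.
\item If $V(x)\to\infty$, however slowly, then \eqref{asymp} holds with error $O(V(x)/\log x)$ on a set of natural density one.
\end{enumerate}
\end{lettercorollary}

Our second theorem shows that the rate in (3) is best possible, and that the Riemann Hypothesis for $L(s,\pi)$ is necessary for the conclusion of Theorem \ref{ThmA}.

\begin{lettertheorem}\label{ThmB}
Suppose that $n\le7$, or that {\upshape(a)} or {\upshape(b)} holds.
\begin{enumerate}[\upshape(1)]
\item Assume the Riemann Hypothesis for $L(s,\pi)$. Then for every $V>0$, the set of $x$ with $|\Re E(x)|>V/\log x$ has positive lower natural density.
\item The Riemann Hypothesis for $L(s,\pi)$ holds if and only if
$$
\lim_{X\to\infty}\frac1X\int_X^{2X}\left|\log\left|\frac{(\log x)^mP(x,\pi)}{C(\pi)}\right|\right|dx=0.
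$$
\end{enumerate}
\end{lettertheorem}

The proof of Theorem \ref{ThmA} has two parts. The first is an explicit formula that needs no good bound on the coefficients (Proposition \ref{explicit}), so that it applies equally to $L(s,\pi)$ and to the symmetric and exterior power $L$-functions. We extract the bound $e^{-c\sqrt V}$ from it by Gallagher's method \cite{Gal80}. For the error term in the prime number theorem, bounds of this shape go back to Wintner; see \cite{Ker23}, and compare the moment bounds in \cite{Hay25}.

The second part treats the powers $p^k$ with $k\ge3$. Those with $k>n/2$ are handled by Jiang's recent proof of Hypothesis H \cite{Jia25}, which settles $n\le5$. For $n=6,7$ the cubes remain, and we find cancellation among them using Eisenstein series on $\mathsf E_6$ and $\mathsf E_7$. For general $n$ we isolate the $k$-th powers with characters of order $k$ and use (a).

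Two problems remain open. We do not know how to dispense with both (a) and (b) when $n\ge8$. Nor do we remove the exceptional set. By \cite{Con05}, this would require the error term $o(\sqrt x\log x)$ in the prime number theorem for $\pi$, whereas the Riemann Hypothesis is only known to give $O(\sqrt x(\log x)^2)$.

\subsection{Applications to Chebyshev's bias}
Aoki and Koyama \cite{AK23} measure the bias of a sequence $(c_p)$ by the coefficient of $\log\log x$ in $\sum_{p\le x}c_p/\sqrt p$. The next theorem strengthens \cite[Theorem B]{She25}.

\begin{lettertheorem}\label{ThmC}
Under the hypotheses of Theorem \ref{ThmA}, there is a constant $c_\pi$ such that
$$
\sum_{p\le x}\frac{\alpha_{1,p}+\dots+\alpha_{n,p}}{\sqrt p}=-\left(\frac{\nu(\pi)}2+m\right)\log\log x+c_\pi+O^*\!\left(\frac1{\log x}\right).
$$
\end{lettertheorem}

\begin{lettercorollary}\label{CorB}
Let $\chi_4$ be the non-trivial character modulo $4$, and assume the Riemann Hypothesis for $L(s,\chi_4)$. Then the set of $x\le X$ with $\sum_{p\le x}\chi_4(p)/\sqrt p\ge0$ has Lebesgue measure $O(X\exp(-c\sqrt{\log X\log\log X}))$ for some $c>0$.
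\end{lettercorollary}

\begin{lettercorollary}\label{CorC}
Let $f$ be a Hecke--Maass cusp form for $\mathrm{SL}_2(\mathbb Z)$ with Hecke eigenvalues $\lambda_f(l)$, and let $k\in\{1,2\}$. Assume the Riemann Hypothesis for $L(s,\Sym^kf)$, and let $m_k$ be its order at $s=\frac12$. Then, for some constant $c$,
$$
\sum_{p\le x}\frac{\lambda_f(p^k)}{\sqrt p}=\left(\frac{(-1)^{k+1}}2-m_k\right)\log\log x+c+O^*\!\left(\frac1{\log x}\right).
$$
\end{lettercorollary}

\section{Preliminary background}

Implied constants may depend on $\pi$ and on other fixed data. For the basic theory of $L(s,\pi)$ and of Rankin--Selberg $L$-functions we refer to \cite[Chapter 5]{IK04}. A non-trivial zero is a zero of the completed $L$-function. Put
$$
a_\pi(p^k)=\sum_{j=1}^n\alpha_{j,p}^k,\qquad b_k(p)=\frac{a_\pi(p^k)}{p^{k/2}},\qquad B_k(x)=\sum_{p\le x}b_k(p).
$$
Let $\delta_n=1/(n^2+1)$. By \cite{LRS99,MuS04}, the trivial zeros of $L(s,\pi)$ lie in $\Re s\le\frac12-\delta_n$, and
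\begin{equation}\label{LRS}
|\alpha_{j,p}|\le p^{1/2-\delta_n}
\end{equation}
for every $p$. If $\pi_p$ is unramified, let $A_p=\mathrm{diag}(\alpha_{1,p},\dots,\alpha_{n,p})$. Since $\pi_p$ is unitary, we have an equality of multisets
\begin{equation}\label{unitary}
\{\alpha_{j,p}\}_j=\{1/\overline{\alpha_{j,p}}\}_j.
\end{equation}

Write $-\frac{L'}{L}(s,\pi\times\pi^\vee)=\sum_lw(l)l^{-s}$. Then $w(l)\ge0$, and $w(p^k)=|a_\pi(p^k)|^2\log p$ at unramified primes. The series converges for $\Re s>1$ \cite{JS81}, so
\begin{equation}\label{RS}
\sum_p|b_1(p)|^2p^{-\epsilon}<\infty\qquad\text{for every }\epsilon>0.
\end{equation}
For higher prime powers, more is true.

\begin{theorem}[{Jiang \cite[Theorem 1.2]{Jia25}}]\label{Jiang}
If $\sigma>1-\delta_n$, then $\sum_p\sum_{k\ge2}|a_\pi(p^k)|^2p^{-k\sigma}$ converges.
\end{theorem}

Fix a sufficiently large finite set $S$ of places, containing $\infty$ and the ramified primes. For a representation $\varrho$ of $\GL_n(\mathbb C)$, let $L^S(s,\pi,\varrho)=\prod_{p\notin S}\det(1-\varrho(A_p)p^{-s})^{-1}$.

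\begin{theorem}\label{LS}
\begin{enumerate}[\upshape(1)]
\item Let $\varrho$ be $\Sym^2$ or $\wedge^2$, or let $\varrho=\wedge^3$ with $n\in\{6,7\}$. Then $L^S(s,\pi,\varrho)$ is meromorphic on $\mathbb C$. In every right half-plane it has finitely many poles and, away from them, at most polynomial growth.
\item The functions $L^S(s,\pi,\Sym^2)$ and $L^S(s,\pi,\wedge^2)$ are holomorphic and non-zero in $\Re s\ge1$, except possibly at one point of the line $\Re s=1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) holds for all Langlands--Shahidi $L$-functions by Gelbart--Lapid \cite{GL06}, which completes \cite{GS01}. For (2), twist by $|\det|^{i\tau}$ so that the central character has finite order. Both functions are then holomorphic away from $s=0,1$, by \cite[\S7]{Tak15} and \cite[Theorem 1.5]{MiS12}. Their product $L^S(s,\pi\times\pi)$ does not vanish in $\Re s\ge1$ \cite{JS81,Sha81}.
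\end{proof}

The quotient $L^S(s,\pi,\Sym^2)/L^S(s,\pi,\wedge^2)$ differs from $L_2(s,\pi)$ by finitely many Euler factors. By \eqref{LRS}, its order at $s=1$ is therefore $-\nu(\pi)$.

\section{Proof of Theorem \ref{ThmA}}

\subsection{An explicit formula}

\begin{definition}
A meromorphic function $F$ on $\mathbb C$ is \emph{admissible} if
\begin{enumerate}[\upshape(1)]
\item $F(z)=\exp\sum_{l\ge2}c(l)l^{-z}$ for large $\Re z$, the series converging absolutely;
\item in every right half-plane, $F$ has finitely many poles and, away from them, at most polynomial growth;
\item $F$ has no zeros or poles in $\Re z>0$.
\end{enumerate}
\end{definition}

Let $F$ be admissible. Write $e_\rho=\ord_{z=\rho}F$ and $r=e_0$. The function $h(z)=F'(z)/F(z)-r/z$ is holomorphic at $0$. Continue $\log F=\sum c(l)l^{-z}$ to $\Re z>0$ and let
$$
\ell=\lim_{z\to0^+}(\log F(z)-r\log z),
$$
so that $e^\ell$ is the leading Laurent coefficient of $F$ at $0$. For $u>0$ define
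$$
\Delta_F(u)=\sum_{l\le e^u}c(l)+r\log u+r\gamma-\ell,\qquad
D_F(u)=\sum_{l\le e^u}c(l)\log l+ru+h(0),
$$
and let $D_F(u)=0$ for $u\le0$.

\begin{proposition}\label{explicit}
Let $\phi(v)=Q(v)e^{-T^2v^2-i\xi v}$, where $Q$ is a polynomial, $T>0$ and $\xi\in\mathbb R$. Let $\mathcal B_j$ be the square $-1\le\Re z\le0$, $j\le\Im z\le j+1$, and put
$$
\Phi(z)=\int_{\mathbb R}\phi(v)e^{zv}\,dv,\qquad
\|\Phi\|=\sum_{j\in\mathbb Z}\frac{\log(2+|j|)}{1+|j|}\max_{\mathcal B_j}|\Phi|.
$$
Then for $U\ge0$,
$$
\int_{\mathbb R}D_F(U+v)\phi(v)\,dv=-\sum_{\substack{\rho\ne0\\ \Re\rho>-1/2}}\frac{e_\rho}{\rho}\Phi(\rho)e^{\rho U}+O(e^{-U/2}\|\Phi\|).
$$
The absolute values of the terms of the series have sum $O(\|\Phi\|)$. The implied constants depend only on $F$.
\end{proposition}

\begin{proof}
Fix a large $\sigma_0$. For $\Re z\ge\sigma_0$,
$$
\int_0^\infty D_F(u)e^{-zu}\,du=K(z):=-\frac{h(z)-h(0)}z.
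$$
By Plancherel's theorem, the integral in the proposition equals
\begin{equation}\label{line}
\frac1{2\pi i}\int_{(\sigma_0)}K(z)\Phi(z)e^{zU}\,dz.
\end{equation}
The function $K$ is holomorphic at $0$. Its poles are simple, with residue $-e_\rho/\rho$ at $\rho\ne0$.

Multiply $F$ by a polynomial to clear its poles in $\Re z\ge-3$, and apply Jensen's formula and the Borel--Carath\'eodory theorem in discs of radius $\sigma_0+3$ centred on $\Re z=\sigma_0$. For $-1\le\Re z\le\sigma_0$ this gives the usual estimates
$$
\sum_{|\rho-z|\le1}|e_\rho|\ll\log(2+|z|),\qquad
\frac{F'}{F}(z)=\sum_{|\rho-z|\le1}\frac{e_\rho}{z-\rho}+O(\log(2+|z|)).
$$
Since $1/|z|$ is locally integrable in the plane, it follows that
$$
\sum_{0\ne\rho\in\mathcal B_j}\frac{|e_\rho|}{|\rho|}+\iint_{\mathcal B_j}|K|\ll\frac{\log(2+|j|)}{1+|j|}.
$$
All zeros and poles satisfy $\Re\rho\le0$, so this proves the bound for the series. It also shows that there is $\sigma\in[\frac12,1]$ such that the line $\Re z=-\sigma$ avoids the poles of $K$ and the integral of $|K\Phi|$ along it is $O(\|\Phi\|)$. Move the contour in \eqref{line} to this line, crossing at heights $t$ at distance $\gg1/\log|t|$ from the poles. The new integral and the residues with $\Re\rho\le-\frac12$ contribute $O(e^{-U/2}\|\Phi\|)$.
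\end{proof}

\begin{theorem}\label{tauber}
Let $F$ be admissible. For $U\ge0$ and $u\ge1$,
\begin{equation}\label{local}
\int_U^{U+1}|D_F(v)|^2\,dv\ll1,\qquad u\Delta_F(u)=D_F(u)+O(1).
\end{equation}
Moreover, $\Delta_F(\log x)=O^*(1/\log x)$.
\end{theorem}

\begin{proof}
Let $g(v)=D_F(U+v)e^{-v^2}$. Apply Proposition \ref{explicit} with $\phi(v)=e^{-v^2-i\xi v}$, for which $\Phi(z)=\Gamma(\frac12)e^{(z-i\xi)^2/4}$. Uniformly in $U\ge0$, we obtain
$$
\widehat g(\xi)\ll\frac{\log(2+|\xi|)}{1+|\xi|}.
$$
Plancherel's theorem gives the first part of \eqref{local}. For $T\ge2$, write $g=g_1+g_2$, where $g_1$ comprises the frequencies $|\xi|\le T$. Then $|g_1|\le C_1(\log T)^2$ and $\|g_2\|_2^2\ll(\log T)^2/T$. By Chebyshev's inequality, $|g|\le2C_1(\log T)^2$ off a set of measure $O(1/T)$. Taking $\log T=c\sqrt V$ with $c$ small, we deduce
\begin{equation}\label{tail}
\mathrm{meas}\{u\in[U,U+1]:|D_F(u)|>V\}\ll e^{-c\sqrt V}.
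\end{equation}

On $(0,\infty)$ we have $d\Delta_F=dD_F/u$. Hence, for some constant $C_0$,
$$
\Delta_F(u)=\frac{D_F(u)}u-\int_u^\infty\frac{D_F(v)}{v^2}\,dv+C_0.
$$
For $u\ge1$ the integral is $O(1/u)$, by the first part of \eqref{local}. So $\Delta_F-C_0$ has $L^1$ norm $O(1/U)$ on $[U,U+1]$, and $z\int_0^\infty\Delta_F(u)e^{-zu}\,du\to C_0$ as $z\to0^+$. On the other hand,
$$
z\int_0^\infty\Delta_F(u)e^{-zu}\,du=\log F(z)-r\log z-\ell,
$$
first for large $\Re z$ and then for $\Re z>0$ by continuation. The right side tends to $0$, so $C_0=0$. This proves the second part of \eqref{local}, and the last assertion follows from \eqref{tail}.
\end{proof}

We call a function $f$ on $(1,\infty)$ \emph{secondary} if
$$
f(e^u)=\sum_i\lambda_i\Delta_{F_i}(u)+O(1/u),
$$
where the sum is finite, $\lambda_i\in\mathbb C$, and each $F_i$ is admissible with only finitely many zeros and poles on the imaginary axis. Secondary functions form a vector space, and they are $O^*(1/\log x)$ by Theorem \ref{tauber}. For a positive integer $k$, replacing $F(z)$ by $F(kz)$ replaces $\Delta_F(u)$ by $\Delta_F(u/k)$. Hence $f(x^{1/k})$ is secondary whenever $f(x)$ is.

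\subsection{Higher prime powers}
We call a sequence $(y(p))_p$ \emph{small} if $\sum_{p>x}|y(p)|\ll x^{-\delta}$ for some $\delta>0$. Let $y_j(p)=|b_j(p)|+p^{-j/2}$. The use of \eqref{unitary} in the next lemma follows Brumley \cite{Bru06}.

\begin{lemma}\label{products}
A product $y_{j_1}\cdots y_{j_t}$ is small if $t\ge2$ and $j_1+\dots+j_t\ge3$. Moreover, $b_k$ is small if $k\ge3$ and $k>n/2$.
\end{lemma}

\begin{proof}
By \eqref{LRS}, $y_j\ll p^{-\delta_n}$. By Theorem \ref{Jiang}, $y_j^2$ is small for $j\ge2$, and hence so is $p^\epsilon y_j^2$ for sufficiently small $\epsilon>0$. Together with \eqref{RS}, this shows that $p^{-\epsilon}y_i^2$ is small for all $i\ge1$ and $\epsilon>0$. Now $y_1^3\ll p^{-\delta_n}y_1^2$ and $y_iy_j\le p^{-\epsilon}y_i^2+p^\epsilon y_j^2$. The first claim follows.

Let $d=\lfloor n/2\rfloor$ and $p\notin S$. By \eqref{unitary}, at most $d$ of the $\alpha_{j,p}$ have modulus greater than $1$. So the $j$-th power sum $s_j$ of the $d$ largest parameters is $a_\pi(p^j)+O(1)$. By Newton's identities, $s_k$ is a fixed linear combination of products $s_{j_1}\cdots s_{j_t}$ with all $j_i\le d$ and $\sum j_i=k$. As $k>d$, each has $t\ge2$. Thus $b_k\ll p^{-k/2}+\sum y_{j_1}\cdots y_{j_t}$, which is small.
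\end{proof}

The next lemma detects $k$-th powers by characters, as in \cite{Jia25}. Its treatment of the trivial zeros is the positivity argument of \cite{LRS99}.

\begin{lemma}\label{sieve}
If {\upshape(a)} or {\upshape(b)} holds, then $b_k$ is small for every $k\ge3$.
\end{lemma}

\begin{proof}
Under (b) this is clear, since $k(\frac12-\vartheta)>1$. Assume (a). Increase $\theta$ slightly, keeping $\theta<\frac23$, so that the line $\Re s=\theta$ has positive distance from all the non-trivial zeros in (a) and from the poles of $L_\infty(s,\pi\times\pi^\vee)$. Let $\mathcal T$ be the finite multiset of these poles in $\Re s>\theta$.

Let $\chi$ be an even primitive character whose conductor $q$ is coprime to the primes in $S$. The function $L(s,(\pi\otimes\chi)\times\pi^\vee)$ has gamma factor $L_\infty(s,\pi\times\pi^\vee)$ and conductor $O(q^{n^2})$. Its logarithmic derivative is $-\sum w(l)\chi(l)l^{-s}$, and its completion is entire if $q>1$. By \cite[Proposition 5.7]{IK04}, the logarithmic derivative is $O(\log(q(2+|s|)))$ on $\Re s=\theta$. Mellin inversion therefore gives, uniformly in $\chi$,
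\begin{equation}\label{twisted}
\sum_lw(l)\chi(l)e^{-l/X}=\mathbf 1_{q=1}X-\sum_{\tau\in\mathcal T}\Gamma(\tau)X^\tau+O(X^\theta\log2q).
\end{equation}

Let $X$ be large and $N=\lceil\log X\rceil$. Let $q_1,\dots,q_N$ be the least primes outside $S$ that are $1$ modulo $2k$, so that $q_i\ll(\log X)^2$. Choose $\chi_i$ of order $k$ modulo $q_i$; it is even. Average \eqref{twisted} over the $k^N\ge X$ primitive characters $\prod_i\chi_i^{j_i}$ with $0\le j_i<k$, where $\chi_i^0$ means the constant function $1$. Their average is
$$
W(l)=\prod_{i=1}^N\frac1k\sum_{j=0}^{k-1}\chi_i^j(l)\ge0,
$$
and we obtain
\begin{equation}\label{averaged}
0\le\sum_lw(l)W(l)e^{-l/X}=-\sum_{\tau\in\mathcal T}\Gamma(\tau)X^\tau+O(X^\theta(\log X)^2).
\end{equation}

We claim that $\mathcal T$ is empty. Write the Langlands parameter of $\pi_\infty$ as $\bigoplus\varphi_j|\cdot|^{t_j}$, with $\varphi_j$ irreducible unitary and $t_j$ real. By unitarity, the multiset of pairs $(\varphi_j,t_j)$ is stable under $t\mapsto-t$. Hence the gamma factor $\prod_{i,j}L(s+t_i-t_j,\varphi_i\otimes\varphi_j^\vee)$ has a pole at the real point $\tau_0=2\max t_j$, and none in $\Re s>\tau_0$. If $\tau_0>\theta$, divide \eqref{averaged} by $X^{\tau_0}$ and take the mean value in the variable $\log X$. This gives $\Gamma(\tau_0)\le0$, which is false.

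Now take $X=(2Y)^k$. For large $Y$ we have $W(p^k)=1$ for all $p>Y$, so \eqref{averaged} gives $\sum_{Y<p\le2Y}|a_\pi(p^k)|^2\ll Y^{k\theta}(\log Y)^2$. By Cauchy--Schwarz,
$$
\sum_{Y<p\le2Y}|b_k(p)|\ll Y^{(1-k(1-\theta))/2}\log Y.
$$
The exponent is negative because $k\ge3$ and $\theta<\frac23$.
\end{proof}

\subsection{The cubes when \texorpdfstring{$n=6,7$}{n=6,7}}
In this subsection $n\in\{6,7\}$, and no hypothesis is assumed. We use Kim's observation \cite{Kim99} that poles of Eisenstein series can be excluded by local unitarity. The deformation arguments are of the kind used by Barbasch and Ciubotaru \cite{BC09}. For $n=6$, the poles of the exterior cube $L$-function were studied by another method in \cite{GR00}.

Let $G$ be the split simply connected group of type $\mathsf E_n$, and let $M$ be its maximal Levi subgroup of type $\mathsf A_{n-1}$. The dual group of $M$ is $\GL_n(\mathbb C)/\mu_3$. In the diagonal coordinates of $\GL_n$, the roots of the dual group of $G$ are
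$$
e_i-e_j,\qquad\pm(e_i+e_j+e_k),\qquad\pm(e_{i_1}+\dots+e_{i_6}),
$$
with distinct indices. The coroots of the $e_i-e_j$ are the usual ones, and the coroot of $\beta=e_1+e_2+e_3$ is
$$
\beta^\vee=(1,1,1,0,\dots,0)-\tfrac13(1,\dots,1).
$$

Write $J(t)$ for the irreducible spherical representation with Satake parameter $t$. We use the following standard facts for a split group over $\mathbb Q_p$ with connected centre; see \cite{Cas80,Kat81,Tad93}.

\begin{enumerate}[(L1)]
\item $J(t)$ is Hermitian if and only if $\bar t^{-1}$ is Weyl conjugate to $t$. The parameters of the unitary $J(t)$ lie in a compact set.
\item If no root takes the value $p$ at $t$, then $J(t)$ is the full principal series. If exactly one root does, then $J(t)$ is fully induced from a character of the corresponding Levi subgroup of semisimple rank one. Indeed, for $t$ dominant, $J(t)$ is the image of the long intertwining operator, whose rank one factors are invertible except at such roots.
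\item Along a continuous path of irreducible Hermitian representations induced from a fixed parabolic subgroup, either all or none are unitary.
\item If a Hermitian representation of a Levi subgroup induces to an irreducible unitary representation, then it is unitary.
\end{enumerate}

\begin{lemma}\label{nonunitary}
Let $A=\mathrm{diag}(\alpha_1,\dots,\alpha_n)$ satisfy $\{\alpha_i\}=\{1/\bar\alpha_i\}$, $\max|\alpha_i|<p^{1/4}$ and $|\tr A|<p^{1/6}$. Then the representation $J(p^{1/2}A)$ of $G(\mathbb Q_p)$ is not unitary.
\end{lemma}

\begin{proof}
Suppose that it is unitary. Lift $p^{1/2}A$ to a Satake parameter $t$ for the adjoint group. The restriction of $J(t)$ to $G(\mathbb Q_p)$ is a finite sum of conjugates of $J(p^{1/2}A)$, and the image of $G(\mathbb Q_p)$ has finite index. So $J(t)$ is unitary, and we may work with the adjoint group.

Write $t=up^\lambda$ with $u$ in the compact torus and $\lambda$ real. If $|\alpha_i|=p^{x_i}$, then $\lambda=(\frac12+x_i)_i$. Call a root \emph{close} if its value at $t$ is a real number in $[1/p,p]$. We have $|x_i|<\frac14$, and at most three of the $x_i$ are negative. Hence a sum of six $e_i$ is never close, and $e_i+e_j+e_k$ can be close only if $x_i,x_j,x_k$ are all negative. So apart from the $e_i-e_j$ there is at most one pair of close roots. In particular, at most one root takes the value $p$.

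\emph{Step 1: $\lambda$ lies in the span of the coroots of the close roots.} Write $\lambda=\lambda'+\xi$, with $\lambda'$ in this span and $\xi$ orthogonal to it. By (L1), some element of the Weyl group fixes $u$ and negates $\lambda$. It permutes the close roots, so it negates $\xi$. Thus $J(tp^{y\xi})$ is Hermitian for all $y\ge0$.

In the system of roots that are trivial on $u$, choose a base for which $\lambda$ is dominant. The close roots have the same span as the close simple roots. The vector $\lambda'$ is dominant for the latter, so it is a non-negative combination of their coroots. For any other simple root $\eta$ we therefore have $\eta(\lambda')\le0$, and so $\eta(\xi)\ge\eta(\lambda)>1$. Consequently each positive root of this system either vanishes on $\xi$, or exceeds $1$ on $\lambda+y\xi$ for all $y\ge0$. The set of roots taking the value $p$ at $tp^{y\xi}$ is thus independent of $y\ge0$. By (L2) and (L3), every $J(tp^{y\xi})$ is unitary. By (L1), $\xi=0$.

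The coordinates of $\lambda$ have sum $n/2\ne0$, so some $e_i+e_j+e_k$ is close. Number the indices so that it is $\beta$, and so that $\alpha_{i+3}=1/\bar\alpha_i$ for $i\le3$. Then $x_1+x_2+x_3\le-\frac12$.

\emph{Step 2: the case $n=7$.} By Step 1, $\lambda$ is the sum of a multiple $c\beta^\vee$ and a combination of coroots of roots $e_i-e_j$ with $\alpha_i/\alpha_j>0$. Partition the indices into classes $I$ according to $\arg\alpha_i$. Each class has $\sum_{i\in I}x_i=0$, so summing the coordinates in $I$ gives
$$
\tfrac12|I|=c\left(|I\cap\{1,2,3\}|-\tfrac13|I|\right).
$$
The ratio $|I\cap\{1,2,3\}|/|I|$ is therefore independent of $I$, and so equals $3/7$. This forces a single class. Then $|\tr A|\ge\max|\alpha_i|\ge p^{1/6}$, a contradiction.

\emph{Step 3: the case $n=6$.} The roots $\beta$ and $\beta_i=e_{i+3}-e_i$ $(i\le3)$ form a base of a system of type $\mathsf D_4$. This system contains every root in its span, since a simply laced system of rank four has at most $24$ roots. It therefore defines a Levi subgroup $H$. Its roots are trivial on $u$. The vector $\lambda$ lies in the span of its coroots, because $2\beta^\vee+\sum_i\beta_i^\vee=\frac13(1,\dots,1)$. The Weyl group of $\mathsf D_4$ contains $-1$, so the spherical representation $J_H(up^\mu)$ of $H$ is Hermitian for every $\mu$ in this span. By (L2), $J(t)$ is induced from $J_H(t)$, which is thus unitary by (L4).

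Let $\rho_H$ be the point of the span at which all four simple roots equal $1$. We have $0<\beta(\lambda)\le1$, $0<\beta_i(\lambda)<1$ and $(\beta+\beta_i)(\lambda)>1$. So every non-simple positive root exceeds $1$ at both $\lambda$ and $\rho_H$. The set of roots equal to $1$ is therefore constant on the half-open segment $[\lambda,\rho_H)$. By (L2) and (L3), $J_H(up^\mu)$ is unitary and infinite-dimensional along this segment. As $\mu\to\rho_H$, its spherical function tends locally uniformly to a character. Pulling back to $\mathrm{Spin}_8(\mathbb Q_p)$ gives unitary representations with almost invariant vectors and no non-zero invariant vector. This contradicts Kazhdan's property (T) \cite{Kaz67}.
\end{proof}

\begin{proposition}\label{cube}
For $n\in\{6,7\}$, the function $L^S(s,\pi,\wedge^3)$ has no zeros or poles in $\Re s\ge\frac32$.
\end{proposition}

\begin{proof}
After a twist by $|\det|^{i\tau}$, we may assume that the central character $\omega$ has finite order. Write $\cL_j(s)=L^S(s,\pi,\wedge^j)$. The function $\cL_6$ is $L^S(s,\omega)$ or $L^S(s,\pi^\vee\otimes\omega)$, so it is holomorphic and non-zero in $\Re s>1$.

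Pulling back cusp forms along the central isogeny $M\to\GL_n$ gives a globally generic cuspidal representation $\Pi$ of $M(\mathbb A_{\mathbb Q})$; see \cite{Kim05}. Let $\Eis(s,f)$ be the Eisenstein series on $G$ induced from $\Pi$, with $f$ spherical outside $S$. We normalise the construction so that the Satake parameter at $p\notin S$ is $p^{s/3}A_p^{-1}$. The following facts are due to Langlands and Shahidi; see \cite[Chapter IV]{MW95} and \cite[Chapters 6, 7]{Sha10}.

\begin{enumerate}[(E1)]
\item The poles of $\Eis(s,f)$ in $\Re s>0$ are real and simple, with square-integrable residues. They occur only if $\Pi$ is fixed by the non-trivial element of $N_G(M)/M$.
\item The intertwining operator in the constant term, and the Whittaker coefficient, are respectively
$$
\frac{\cL_3(s)\cL_6(2s)}{\cL_3(1+s)\cL_6(1+2s)}\qquad\text{and}\qquad\frac1{\cL_3(1+s)\cL_6(1+2s)}
$$
times local factors at the places in $S$. In either case, $f$ can be chosen so that these local factors do not vanish at a given point.
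\end{enumerate}
In particular, a non-zero residue at $s_0>0$ generates $J(p^{s_0/3}A_p^{-1})$ under $G(\mathbb Q_p)$, and this representation is unitary.

\emph{Step 1: the zeros and poles of $\cL_3$ in $\Re s>1$ are real.} By (E2), a zero at $1+s_0$ gives a pole of some $\Eis(s,f)$ at $s_0$. If $s_0$ is a pole of $\cL_3$, then the last pole of $\cL_3$ in the sequence $s_0,s_0+1,\dots$ is a pole of the constant term of some $\Eis(s,f)$. In both cases $s_0$ is real by (E1).

\emph{Step 2: a mean square bound.} Write $\log\cL_3(s)=\sum d(l)l^{-s}$, where $d(l)\ll l^{3/2}$. By Step 1, Theorem \ref{LS} and the Borel--Carath\'eodory theorem, $\log\cL_3(\sigma+it)\ll_\epsilon\log t$ for $1+\epsilon\le\sigma\le3$ and $t\ge3$. Let $T=X^3$ and $t\in[T,2T]$. In the formula
$$
\sum_ld(l)l^{-it}e^{-l/X}=\frac1{2\pi i}\int_{(3)}\log\cL_3(z+it)\Gamma(z)X^z\,dz,
$$
move the part of the contour with $|\Im z|\le T/2$ to $\Re z=1+\epsilon$. This shows that the sum is $O(X^{1+\epsilon}\log X)$. The terms with $l>X^2$ are negligible. The mean value theorem for Dirichlet polynomials \cite[Theorem 9.1]{IK04} now gives
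\begin{equation}\label{meansquare}
\sum_{l\le X}|d(l)|^2\ll_\epsilon X^{2+\epsilon}\qquad\text{for every }\epsilon>0.
\end{equation}
Hence $\sum d(l)l^{-s}$ converges absolutely for $\Re s>\frac32$. In view of Step 1, only the point $s=\frac32$ remains.

\emph{Step 3: there is no zero at $\frac32$.} Otherwise some $\Eis(s,f)$ has a pole at $\frac12$ whose residue has a non-zero Whittaker coefficient. So $J(p^{1/6}A_p^{-1})$ is generic for every $p\notin S$. By the last part of (E1), the eigenvalues of $\wedge^6A_p$ are stable under inversion. Their number is odd, and their product is a power of $\omega(p)$. Choose $p\notin S$ with $\omega(p)=1$. Then one of these eigenvalues is $1$, so some root takes the value $p$ at $p^{1/6}A_p^{-1}$. Therefore $J(p^{1/6}A_p^{-1})$ is a subquotient of a representation induced from a character of a Levi subgroup of semisimple rank one. By Rodier's theorem \cite{Rod73} it is not generic, a contradiction.

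\emph{Step 4: there is no pole at $\frac32$.} Otherwise some $\Eis(s,f)$ has a pole at $\frac32$, and $J(p^{1/2}A_p^{-1})$ is unitary for every $p\notin S$. Fix a small $\epsilon>0$. By \eqref{RS}, Theorem \ref{Jiang} and \eqref{meansquare}, all but $o(Y/\log Y)$ primes in $[Y,2Y]$ satisfy
$$
|a_\pi(p)|\le p^\epsilon,\qquad|a_\pi(p^2)|\le p^{1/2-\epsilon},\qquad|\tr\wedge^3A_p|\le p^{1/2+\epsilon}.
$$
For these primes, the identity
\begin{equation}\label{newton}
6\tr\wedge^3A=(\tr A)^3-3\tr A\,\tr A^2+2\tr A^3
\end{equation}
gives $a_\pi(p^3)\ll p^{1/2+\epsilon}$. The three largest $\alpha_{j,p}$ have $k$-th power sum $a_\pi(p^k)+O(1)$. By Newton's identities they are
$$
\ll1+\max_{k\le3}|a_\pi(p^k)|^{1/k}\ll p^{1/4-\epsilon/2}.
$$
So for large $p$ of this kind, $A_p^{-1}$ satisfies the hypotheses of Lemma \ref{nonunitary}. This is a contradiction.
\end{proof}

\subsection{The partial Euler product}
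The next proposition does not use the Riemann Hypothesis for $L(s,\pi)$.

\begin{proposition}\label{powers}
Suppose that $n\le7$, or that {\upshape(a)} or {\upshape(b)} holds. Then for some $\delta>0$,
\begin{equation}\label{four}
\sum_{k\ge4}\sum_{p^k>x}|b_k(p)|\ll x^{-\delta}.
\end{equation}
Moreover, there are constants $c_2,c_3$ such that $B_2(x)-\nu(\pi)\log\log x-c_2$ and $B_3(x)-c_3$ are secondary.
\end{proposition}

\begin{proof}
By \eqref{LRS}, $|b_k(p)|\le np^{-k\delta_n}$. Since
\begin{equation}\label{largek}
\sum_{k\ge4/\delta_n}\sum_{p^k>x}p^{-k\delta_n}\le x^{-\delta_n/2}\sum_{k\ge4/\delta_n}\sum_pp^{-k\delta_n/2}\ll x^{-\delta_n/2},
\end{equation}
only finitely many $k$ matter in \eqref{four}. For each $k\ge4$, the sequence $b_k$ is small by Lemma \ref{products} or Lemma \ref{sieve}. This proves \eqref{four}.

By Theorem \ref{LS}, the functions $F_+(z)=L^S(1+z,\pi,\Sym^2)$ and $F_-(z)=L^S(1+z,\pi,\wedge^2)$ are admissible, with finitely many zeros and poles on the imaginary axis. Their quotient has order $-\nu(\pi)$ at $0$. By the definition of $\Delta_F$,
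$$
\sum_{p^j\le x,\ p\notin S}\frac{b_{2j}(p)}j=\nu(\pi)\log\log x+\text{const}+\Delta_{F_+}(\log x)-\Delta_{F_-}(\log x).
$$
By \eqref{four}, the terms with $j\ge2$ contribute a constant plus $O(x^{-\delta})$. This proves the claim for $B_2$.

If $n\le5$, or if (a) or (b) holds, then $b_3$ is small and the claim for $B_3$ follows. Let $n\in\{6,7\}$. By Theorem \ref{LS} and Proposition \ref{cube}, $F(z)=L^S(\frac32+z,\pi,\wedge^3)$ is admissible and has no zeros or poles on the imaginary axis. By \eqref{newton},
$$
\sum_{p^j\le x,\ p\notin S}\frac{b_j(p)^3-3b_j(p)b_{2j}(p)+2b_{3j}(p)}{6j}=\text{const}+\Delta_F(\log x).
$$
By Lemma \ref{products}, the sequences $b_j^3$ and $b_jb_{2j}$ are small for $j\ge1$, and $b_{3j}$ is small for $j\ge2$. Using \eqref{largek} for large $j$, we see that the left side is $\frac13B_3(x)+\text{const}+O(x^{-\delta})$ for some $\delta>0$.
\end{proof}

Let $\log P(x,\pi)=\sum_{k\ge1}B_k(x)/k$, and put
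$$
\Sigma(x)=\sum_{p^k\le x}\frac{b_k(p)}k=\sum_{k\ge1}\frac{B_k(x^{1/k})}k.
$$
Under the hypotheses of Proposition \ref{powers}, the difference of these two sums is
$$
\tfrac12\big(B_2(x)-B_2(x^{1/2})\big)+\tfrac13\big(B_3(x)-B_3(x^{1/3})\big)+O(x^{-\delta}).
$$
Hence there is a secondary function $f_\pi$ such that
\begin{equation}\label{decomp}
\log P(x,\pi)=\Sigma(x)+\nu(\pi)\log\sqrt2+f_\pi(x).
\end{equation}

\begin{theorem}[Theorem \ref{ThmA}]\label{main}
Under the hypotheses of Theorem \ref{ThmA}, the function $F_\pi(z)=L(\frac12+z,\pi)$ is admissible, and $(\log x)^mP(x,\pi)=C(\pi)e^{E(x)}$ with
$$
E(x)=\Delta_{F_\pi}(\log x)+f_\pi(x)=O^*(1/\log x).
$$
\end{theorem}

\begin{proof}
The function $F_\pi$ is entire and has polynomial growth in right half-planes. Its trivial zeros lie in $\Re z<0$, so the Riemann Hypothesis makes it admissible. For this function $r=m$ and $e^\ell=L^{(m)}(\frac12,\pi)/m!$, and
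\begin{equation}\label{Sigma}
\Sigma(x)=-m\log\log x-m\gamma+\ell+\Delta_{F_\pi}(\log x).
\end{equation}
Substitute this into \eqref{decomp}, exponentiate, and apply Theorem \ref{tauber}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CorA}]
In each case let $\mathcal S=\{x:|E(x)|>V(x)/\log x\}$, and sum over dyadic intervals. For (1), take $V(x)=(\log x)^{2\kappa'}$ with $\kappa<\kappa'<\frac12$. For (2), take $V(x)=C_A(\log\log x)^2$ with $C_A$ large. For (3), we may assume that $V(x)\le\log x$. The upper density of $\mathcal S$ is then $O(e^{-c\sqrt{V_0}})$ for every fixed $V_0$, so it is zero.
\end{proof}

\section{Proof of Theorem \ref{ThmB}}

The first part rests on Littlewood's idea of aligning the phases of many zeros.

\begin{proof}[Proof of Theorem \ref{ThmB}(1)]
Let $\mathcal E(u)=u\Re E(e^u)$ for $u\ge1$, and let $\mathcal E(u)=0$ otherwise. By Theorem \ref{main} and \eqref{local},
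$$
\mathcal E=\Re\Big(D_{F_\pi}+\sum_i\lambda_iD_{F_i}\Big)+O(1),
$$
where each $F_i$ has finitely many zeros and poles on the imaginary axis. In particular, the $L^2$ norms of $\mathcal E$ on unit intervals are bounded.

For $T\ge1$ let $\phi(v)=\frac{d}{dv}e^{-T^2v^2}$. Then $\int|\phi|=2$ and $\Phi(z)=-\Gamma(\frac12)T^{-1}ze^{z^2/4T^2}$. Apply Proposition \ref{explicit} to $F_\pi$ and to each $F_i$. As $U\to\infty$ with $T$ fixed, the terms with $\Re\rho<0$ contribute $o(1)$ by dominated convergence. Hence, for $U$ large in terms of $T$,
\begin{equation}\label{test}
\int_{\mathbb R}\mathcal E(U+v)\phi(v)\,dv=Z_T(U)+O(1),\qquad
Z_T(U)=\frac{\Gamma(\frac12)}T\sum_{\tau\ne0}e^{-\tau^2/4T^2}\cos\tau U.
\end{equation}
Here $\frac12+i\tau$ runs over the non-trivial zeros of $L(s,\pi)$ with multiplicity, and the implied constant is independent of $T$.

For large $T$ there are $\gg T\log T$ zeros with $|\tau|\le T$ \cite[Theorem 5.8]{IK04}, so $Z_T(0)\gg\log T$. Fix $T$ large in terms of $V$. The function $Z_T$ is uniformly almost periodic, so there is $H>0$ such that every interval of length $H$ contains a point $U$ with $Z_T(U)\ge Z_T(0)-1$. For all large $U$ of this kind, the integral in \eqref{test} is at least $2V+2$.

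Choose $H'$, independent of $U$, so that the range $|v|>H'$ contributes at most $1$ to this integral. The points at which $|\mathcal E(U+v)|\le V$ contribute at most $2V$. So the set of $|v|\le H'$ with $|\mathcal E(U+v)|>V$ contributes at least $1$. By Cauchy--Schwarz, its measure is at least some $\eta>0$ independent of $U$. For large $X$, the inequality $|\mathcal E(u)|>V$ thus holds on a subset of $[\log X-H-2H',\log X]$ of measure at least $\eta$. The corresponding set of $x\le X$ has measure at least $\eta e^{-H-2H'}X$.
\end{proof}

Given \eqref{decomp}, the second part follows by the Mellin transform argument of \cite{Gol82,Con05}.

\begin{proof}[Proof of Theorem \ref{ThmB}(2)]
If $f(x)=O^*(1/\log x)$, then integrating over $V$ gives $\int_X^{2X}|f|\ll X/\log X$. So the Riemann Hypothesis implies the stated limit, by Theorem \ref{main}.

Conversely, the limit and \eqref{decomp} give $\int_X^{2X}|\Re\Sigma(x)|\,dx\ll X\log\log X$ for large $X$. Hence
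$$
\exp\left(2z\int_1^\infty\Re\Sigma(x)\,x^{-z-1}\,dx\right)
$$
is holomorphic and non-zero in $\Re z>0$. For large $\Re z$ it equals $L(\frac12+z,\pi)L(\frac12+z,\pi^\vee)$. Both factors are entire, so neither vanishes in $\Re z>0$. The functional equation now gives the Riemann Hypothesis.
\end{proof}

\section{Applications to Chebyshev's Bias}

\begin{proof}[Proof of Theorem \ref{ThmC}]
The sum in question is
$$
B_1(x)=\Sigma(x)-\sum_{k\ge2}\frac{B_k(x^{1/k})}k.
$$
By Proposition \ref{powers}, the sum over $k\ge2$ differs from $\frac12\nu(\pi)\log\log x$ by a constant and a secondary function. Now apply \eqref{Sigma} and Theorem \ref{tauber}.
\end{proof}

\subsection{The race modulo $4$}

\begin{proof}[Proof of Corollary \ref{CorB}]
We have $L(\frac12,\chi_4)>0$ and $L_2(s,\chi_4)=(1-2^{-s})\zeta(s)$, so $m=0$ and $\nu=1$. The main term in Theorem \ref{ThmC} is therefore $-\frac12\log\log x$. If $Y$ is large and the sum is non-negative at $x\in[Y,2Y]$, then the error term exceeds $V/\log x$ with $V=\frac14\log Y\log\log Y$. Such $x$ form a set of measure $O(Ye^{-c\sqrt V})$. Sum over dyadic $Y$ between $\sqrt X$ and $X$, and bound the remaining range trivially.
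\end{proof}

\subsection{Hecke eigenvalues of Maass forms}

\begin{proof}[Proof of Corollary \ref{CorC}]
Let $\pi$ be the representation generated by $f$ if $k=1$, and its Gelbart--Jacquet lift \cite{GJ78} if $k=2$. The lift is cuspidal because $f$ has level one. Then $n\le3$ and $a_\pi(p)=\lambda_f(p^k)$. As $\pi$ is self-dual, $L^S(s,\pi,\Sym^2)L^S(s,\pi,\wedge^2)$ has a simple pole at $s=1$. For $k=1$ the second factor is $\zeta^S(s)$, so $\nu(\pi)=-1$. For $k=2$ it is $L^S(s,\pi)$, which is finite and non-zero at $s=1$, so $\nu(\pi)=1$. The result follows from Theorem \ref{ThmC}.
\end{proof}

\end{document}
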